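\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Dist}{Dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp Strichartz Estimates in High Dimensions]{Laguerre Polynomials and Sharp Strichartz Estimates in High Dimensions}
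\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every sufficiently large dimension $d$, Gaussians are the only maximizers of the $L^2\to L^{2+4/d}$ Strichartz estimate for the Schr\"odinger equation among radial initial data. The estimate holds with a remainder term of the optimal order $1/d$. In the same dimensions, and with no symmetry assumption, we find the best constant and all maximizers of the scale-invariant weighted $L^2\to L^p$ estimate for every real $p$ with $2<p\leq 2+2/d$. Both results come from a sharp inequality for Laguerre expansions, whose high-dimensional limit is an averaged form of the entropic uncertainty principle.
\end{abstract}

\maketitle

\section{Introduction}
Let $e^{it\Delta}f$ be the solution of $\partial_tu=i\Delta u$ with initial data $f\in L^2(\R^d)$. Strichartz \cite{St} proved that
\begin{equation}\label{St-est}
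\|e^{it\Delta}f\|_{L^p(\R\times\R^d)}\leq C\|f\|_{L^2(\R^d)},\qquad p=2+\frac4d .
\end{equation}
The following conjecture was stated by Hundertmark and Zharnitsky \cite{HZ}. It is the diagonal case of \cite[Conjecture 1]{Go}.

\begin{conjecture}\label{conj}
The maximizers of \eqref{St-est} are the functions $Ae^{-B|\bx|^2+\bu\cdot\bx}$ with $A\neq0$, $\re B>0$ and $\bu\in\C^d$.
\end{conjecture}

\noindent{\bf Remark.} The conjectured best constant is
\[
S_d=\Big(\tfrac12\big(1+\tfrac2d\big)^{-d/2}\Big)^{d/(2d+4)}.
\]

Foschi \cite{Fo} and Hundertmark and Zharnitsky \cite{HZ} proved the conjecture for $d=1,2$, and other proofs were given in \cite{BBCH,Ca,Go}. These are the two dimensions in which $p$ is an even integer, and all these proofs use that fact. For $d\geq3$ maximizers exist by a theorem of Shao \cite{Sh}, and Gon\c calves and Negro \cite{GN} proved that Gaussians are local maximizers. Recently Gon\c calves, Negro and Oliveira e Silva \cite{GNO} extended the local analysis to mixed norms, where they found that Gaussians can fail to be optimal in low dimensions. These local results concern a neighborhood of the Gaussians of unspecified size, and they do not determine the best constant even for radial data. For a consequence of Conjecture \ref{conj} in restriction theory, see \cite{FLS}.

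For $d\geq 3$, estimate \eqref{St-est} is one end of the scale-invariant family
\begin{equation}\label{W-est}
\bigg(\int_\R\int_{\R^d}|e^{it\Delta}f(\bx)|^p\frac{\d\bx\,\d t}{|\bx|^{d+2-pd/2}}\bigg)^{1/p}\leq C\|f\|_{L^2(\R^d)},\qquad 2\leq p\leq 2+\frac4d,
\end{equation}
which was obtained by interpolation in \cite[Corollary 10]{Go}. The other end, $p=2$, is the Kato smoothing estimate. Its best constant was found by Simon \cite{Si}, and it is attained by every radial function (see \cite[Theorem 9]{Go}).

\smallskip

In this paper we take advantage of the fact that $p\to2$ as $d\to\infty$. Starting from the Laguerre expansions of Gon\c calves \cite{Go}, we obtain the following exact results in all but finitely many dimensions: $(i)$ Conjecture \ref{conj} for radial data, in a sharpened form (Theorem \ref{radial-thm}); $(ii)$ the sharp form of \eqref{W-est} for arbitrary data and $2<p\leq 2+2/d$ (Theorem \ref{weighted-thm}); $(iii)$ a sharp version of \eqref{St-est} for arbitrary data in which the angular exponent is lowered (Theorem \ref{angular-thm}).

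We do not prove Conjecture \ref{conj} for non-radial data. Also, one step of the proof is a compactness argument, so the dimension from which our results hold is not explicit.

\section{Main Results}
We write
\[
\G=\{Ae^{-B|\bx|^2}: A,B\in\C,\ \re B>0\}
\]
for the set of radial Gaussians, and $\Dist(f,\G)$ for the distance from $f$ to $\G$ in $L^2(\R^d)$. Throughout, $d_0$ and $\kappa$ are positive absolute constants.

\subsection{Radial Initial Data}

\begin{theorem}\label{radial-thm}
There exist $d_0$ and $\kappa>0$ such that, for every $d\geq d_0$ and every radial $f\in L^2(\R^d)$,
\[
\|e^{it\Delta}f\|^2_{L^{2+4/d}(\R\times\R^d)}\leq S_d^2\Big\{\|f\|^2_{L^2(\R^d)}-\frac{\kappa}{d}\Dist(f,\G)^2\Big\}.
\]
In particular, the best constant in \eqref{St-est} for radial data is $S_d$, and it is attained exactly by the Gaussians.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The order $1/d$ cannot be improved. Indeed, the normalized second variation in the direction of the second Laguerre function, which is computed in \cite{GNO}, is asymptotic to $2/d$.
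\item For $d\geq d_0$, Theorem \ref{radial-thm} reduces Conjecture \ref{conj} to a symmetry statement: every maximizer becomes radial after a translation and a modulation.
\end{enumerate}

\subsection{Arbitrary Initial Data}
The quotient of the two norms in \eqref{W-est} at a radial Gaussian is the number $S(p,d)$ given by
\[
S(p,d)^p=\frac{\pi}{4}\,|\Sp^{d-1}|\,\pi^{-pd/4}\Big(\frac2p\Big)^{pd/4-1}\Gamma\Big(\frac{pd}{4}-1\Big).
\]
Note that $S(2+4/d,d)=S_d$, and that $S(2,d)^2=\pi/(d-2)$ is Simon's constant.

\begin{theorem}\label{weighted-thm}
Let $d\geq d_0$ and $2<p\leq 2+2/d$. Then \eqref{W-est} holds with $C=S(p,d)$ for all $f\in L^2(\R^d)$, and equality holds if and only if $f\in\G$.
\end{theorem}

Thus the theorem covers all the weights $|\bx|^{-\gamma}$ with $1\leq\gamma<2$. The same proof gives an unweighted estimate at the Strichartz exponent. Let $\d\om$ be the uniform probability measure on $\Sp^{d-1}$.

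\begin{theorem}\label{angular-thm}
Let $d\geq d_0$, $p=2+4/d$ and $2\leq r\leq 2+2/(d+3)$. For all $f\in L^2(\R^d)$ we have
\[
\bigg(\int_\R\int_{\R^d}\bigg(\int_{\Sp^{d-1}}\big|e^{it\Delta}f(|\bx|\om)\big|^r\d\om\bigg)^{p/r}\d\bx\,\d t\bigg)^{1/p}\leq S_d\|f\|_{L^2(\R^d)},
\]
and equality holds if and only if $f\in\G$.
\end{theorem}

\subsection{A Sharp Inequality for Laguerre Expansions}
Let $m\in\frac12\Z$, $m\geq2$. The Laguerre functions
\[
\p^m_n(y)=(-1)^n\sqrt{\frac{n!}{\Gamma(n+m)}}\,L_n^{(m-1)}(y)\,y^{m/2}e^{-y/2},\qquad n\geq0,
\]
form an orthonormal basis of $L^2(\R_+,\d y/y)$ (see \cite[Chapter 5]{Sz}). From $L_n^{(m-1)}=\sum_{k\leq n}L_k^{(m-2)}$ we also get
\begin{equation}\label{kato}
\int_0^\infty\p_n^m(y)^2\,\frac{\d y}{y^2}=\frac1{m-1}.
\end{equation}
For $c=(c_n)_{n\geq0}\in\ell^2$ define
\[
W^m_c(\theta,y)=\sum_{n\geq0}c_n\p^m_n(y)e^{in\theta}\quad\text{on }\T\times\R_+,\qquad \d\la=\frac{\d\theta}{2\pi}\frac{\d y}{y^2},
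\]
where $\T=\R/2\pi\Z$. From now on we write
\[
p=2s,\qquad s=1+\delta,
\]
and we let $A_m=\|\p^m_0\|_{L^p(\d\la)}$, so that
\begin{equation}\label{Am}
A_m^{p}=\Gamma(sm-1)\,s^{1-sm}\,\Gamma(m)^{-s}.
\end{equation}
Finally, let $(m)_n$ be the Pochhammer symbol and $\D$ the unit disc. For $\|c\|=1$ we put
\[
F_c(z)=\sum_{n\geq0}c_n\sqrt{\frac{(m)_n}{n!}}\,z^n,\qquad \ep(c)=1-\max_{z\in\D}\,(1-|z|^2)^m|F_c(z)|^2 .
\]
The function being maximized is at most $1$ by the Cauchy--Schwarz inequality. Approximating $c$ by finite sequences shows that it tends to $0$ as $|z|\to1$, so the maximum exists.

\begin{theorem}\label{laguerre-thm}
There exist $m_0,\delta_0,\kappa>0$ such that, if $m\geq m_0$, $0<\delta\leq\delta_0$ and $\|c\|=1$, then
\[
\int_{\T\times\R_+}|W^m_c|^{p}\,\d\la\leq A_m^p\big(1-\kappa\,\delta\,\ep(c)\big).
\]
\end{theorem}

\noindent{\bf Remark.} At $\delta=0$ this is an identity, by \eqref{kato}, so the proof must be accurate to within $o(\delta)$. After subtracting that identity and dividing by $\delta$, the limit $m\to\infty$, $\delta\to0$ is the Beckner--Hirschman inequality on the line, averaged over fractional Fourier transforms. We use an exact $L^4$ identity to show that near-maximizers converge in this limit. Near the Gaussian we use that $W^m_c$ is holomorphic in $e^{i\theta}$. This gives a local estimate on a neighborhood whose size does not depend on $m$ or $\delta$, which is what turns the limiting statement into an exact one. The division into a local step and a compactness step follows Bianchi and Egnell \cite{BE}. The role played by entropy is analogous to that of the logarithmic Sobolev inequality as a high-dimensional limit of Sobolev inequalities (see \cite{DEFFL}).

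\section{Proofs for the Main Results}

\subsection{The Laguerre Polynomials Part}
We begin by transferring the Schr\"odinger flow to $\T\times\R_+$. Let $\{Y_{\ell,j}\}$ be an orthonormal basis of $L^2(\d\om)$, where $Y_{\ell,j}$ is a spherical harmonic of degree $\ell$, and define
\[
N_{p,r}(f)^p=|\Sp^{d-1}|\int_\R\int_0^\infty\|e^{it\Delta}f(\varrho\,\cdot)\|^p_{L^r(\d\om)}\,\varrho^{pd/2-3}\,\d\varrho\,\d t .
\]
The left hand sides in Theorems \ref{weighted-thm} and \ref{angular-thm} are $N_{p,p}(f)$ and $N_{2+4/d,r}(f)$.

\begin{lemma}\label{lens}
Let $d\geq4$ and $m=d/2$. Every $f\in L^2(\R^d)$ has an orthogonal expansion
\[
f(\varrho\om)=\varrho^{-d/2}\sum_{\ell,j,n}c^{\ell,j}_n\p_n^{m+\ell}(\varrho^2)Y_{\ell,j}(\om),\qquad \|f\|_{L^2}^2=\frac{|\Sp^{d-1}|}{2}\sum_{\ell,j}\|c^{\ell,j}\|^2,
\]
and for $2\leq p,r<\infty$ we have
\[
N_{p,r}(f)^p=\frac\pi4|\Sp^{d-1}|\int_{(-\pi,\pi)\times\R_+}\Big\|\sum_{\ell,j}e^{i\ell\theta/2}\,W^{m+\ell}_{c^{\ell,j}}(\theta,y)\,Y_{\ell,j}\Big\|^p_{L^r(\d\om)}\d\la .
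\]
\end{lemma}

\begin{proof}
The expansion is the usual one in eigenfunctions of $-\Delta+|\bx|^2$. The term with indices $(\ell,j,n)$ is a combination of Hermite functions of total degree $2n+\ell$. The formula for the evolution of Hermite functions (\cite[Lemma 11]{Go}, after rescaling) gives
\[
\varrho^{d/2}|e^{it\Delta}f(\varrho\om)|=\Big|\sum_{\ell,j,n}c_n^{\ell,j}e^{i(n+\ell/2)\theta}\p_n^{m+\ell}(y)Y_{\ell,j}(\om)\Big|,
\]
where $\theta=-2\arctan 2t$ and $y=\varrho^2/(1+4t^2)$. In these variables $\varrho^{-3}\d\varrho\,\d t=\frac\pi4\,\d\la$.
\end{proof}

In particular, radial functions on $\R^{2m}$ correspond to sequences $c\in\ell^2$. By the generating function
\[
\sum_{n\geq0}L_n^{(m-1)}(y)(-\bar z)^n=(1+\bar z)^{-m}e^{y\bar z/(1+\bar z)},
\]
the set $\G$ corresponds to the multiples of the unit vectors
\[
k_z=(1-|z|^2)^{m/2}\Big(\sqrt{(m)_n/n!}\ \bar z^n\Big)_{n\geq0},\qquad z\in\D.
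\]
Since $|\langle c,k_z\rangle|^2=(1-|z|^2)^m|F_c(z)|^2$, we obtain for $\|c\|=1$
\begin{equation}\label{dist}
\ep(c)=\Dist(f,\G)^2/\|f\|_{L^2}^2 .
\end{equation}
Also, by \eqref{Am},
\begin{equation}\label{const}
S(p,d)^p=\frac\pi4|\Sp^{d-1}|\Big(\frac{2}{|\Sp^{d-1}|}\Big)^{p/2}A^p_{d/2}.
\end{equation}

The unitary maps $f\mapsto e^{it_0\Delta}f$ and $f\mapsto a^{d/2}f(a\,\cdot)$ preserve $N_{p,p}$, the radial functions and the set $\G$. They generate a group that acts transitively on the parameter $B$ of the Gaussians. Hence, in proving Theorem \ref{laguerre-thm}, we may assume that the maximum defining $\ep(c)$ is attained at $z=0$. Then $F_c'(0)=0$, and after multiplying by a phase we have
\begin{equation}\label{centered}
\|c\|=1,\qquad c_0=\sqrt{1-\ep(c)},\qquad c_1=0 .
\end{equation}
We call such a sequence \emph{centered}.

We now rescale so that a limit exists as $m\to\infty$. Put $y=m+\sqrt{2m}\,x$ and, omitting $m$ from the notation, let
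\[
w_n(x)=(2/m)^{1/4}\p_n^m(y),\qquad w_c(\theta,x)=\sum_{n\geq0}c_nw_n(x)e^{in\theta},
\]
\[
q(x)=\frac{m(m-1)}{y^2},\qquad \d\sigma=q(x)\,\frac{\d\theta}{2\pi}\,\d x\qquad\big(x>-\sqrt{m/2}\,\big).
\]
Define
\[
J_s(c)=\int|w_c|^{2s}\d\sigma,\qquad I_s=\int w_0^{2s}\,\d\sigma .
\]
By \eqref{kato} we have $J_1(c)=\|c\|^2$. Theorem \ref{laguerre-thm} says that $J_s(c)\leq I_s(1-\kappa\delta\ep(c))$. The next lemma is proved in the Appendix.

\begin{lemma}\label{quartic}
Let $m\geq2$ and $\tau_n=(1/2)_n/n!$. Then:
\begin{enumerate}
\item[(a)] $J_2(c)\leq I_2\|c\|^4$ for all $c\in\ell^2$;
\item[(b)] $J_2(c)\leq I_2\big\{\frac12+\frac{2m-1}{2m-2}(1-\ep(c))\big\}$ if $\|c\|=1$;
\item[(c)] $\int w_0^2w_n^2\,\d\sigma=\tau_nI_2$ for all $n\geq0$.
\end{enumerate}
\end{lemma}

Note that $\tau_n$ does not depend on $m$, that it decreases to $0$, and that $\tau_3=5/16$.

Let $h_n$ be the orthonormal Hermite functions on $\R$, with $h_0(x)=\pi^{-1/4}e^{-x^2/2}$, and set
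\[
K=\int_\R h_0^4\,\d x=\frac1{\sqrt{2\pi}},\qquad b=\int_\R h_0^2\log h_0^2\,\d x=-\frac12\log(\pi e).
\]
We will use several times that $Ke^{-b}=\sqrt{e/2}=1.1658\ldots$

\begin{lemma}\label{limits}
For each $n$ we have $w_n\to h_n$ locally uniformly as $m\to\infty$, and $|w_n(x)|\leq C_ne^{-|x|/4}$ with $C_n$ independent of $m$. Moreover, $I_2\to K$, and $\delta^{-1}\log I_{1+\delta}\to b$ as $m\to\infty$ and $\delta\to0^+$ independently.
\end{lemma}

\begin{proof}
With $\xi=x\sqrt{2/m}$ we have $w_0(x)^2=w_0(0)^2\exp\{m(\log(1+\xi)-\xi)\}$, and $w_0(0)^2\to\pi^{-1/2}$ by Stirling's formula. Hence $w_0\to h_0$. Since $\log(1+\xi)-\xi\leq-\xi^2/(2+2|\xi|)$, we also have $w_0(x)\leq Ce^{-|x|/2}$. The three-term recurrence reads
\[
xw_n=\sqrt{\tfrac{(n+1)(n+m)}{2m}}\,w_{n+1}+\tfrac{2n}{\sqrt{2m}}\,w_n+\sqrt{\tfrac{n(n+m-1)}{2m}}\,w_{n-1},
\]
and it converges to the recurrence of the $h_n$. So $w_n/w_0$ is a polynomial of degree $n$ whose coefficients converge to those of $h_n/h_0$. This proves the first assertion.

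By \eqref{Am} and Stirling's formula, for each fixed $s>0$,
\[
I_s=(m-1)(2/m)^{(s-1)/2}\,\Gamma(sm-1)s^{1-sm}\Gamma(m)^{-s}\longrightarrow s^{-1/2}\pi^{(1-s)/2}.
\]
In particular $I_2\to K$. The functions $s\mapsto\log I_s$ are convex and vanish at $s=1$. For $0<\delta\leq a<1/2$ it follows that $\delta^{-1}\log I_{1+\delta}$ lies between $-a^{-1}\log I_{1-a}$ and $a^{-1}\log I_{1+a}$. Letting $m\to\infty$ and then $a\to0$, both bounds tend to $b$.
\end{proof}

We turn to the limiting problem. For $c\in\ell^2$ let
\[
u_c(\theta,x)=\sum_{n\geq0}c_nh_n(x)e^{in\theta},
\]
and let $\iint$ denote integration over $\T\times\R$ with respect to $\d\theta\,\d x/2\pi$. Lemmas \ref{quartic} and \ref{limits} and Fatou's lemma, applied first to finite sequences, give
\begin{equation}\label{hermite-bounds}
\iint|u_c|^4\leq K\|c\|^4,\qquad \iint h_0^2|u_c|^2\leq K\sum_{n\geq0}\tau_n|c_n|^2 .
\end{equation}
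Let $\phi(z)=|z|^2\log|z|^2$. By the first bound,
\[
\E(c)=\iint\phi(u_c)
\]
is well defined in $[-\infty,\infty)$.

We need two known results. Let $\widehat g(\xi)=(2\pi)^{-1/2}\int_\R g(x)e^{-ix\xi}\d x$ and $\|g\|_{L^2(\R)}=1$. The Beckner--Hirschman inequality (\cite{Be1}; see also \cite[Section 5]{FS}) states that
\begin{equation}\label{BH}
\int_\R\phi(g)\,\d x+\int_\R\phi(\widehat g\,)\,\d\xi\leq 2b
\end{equation}
whenever the left hand side is defined. \"Ozayd{\i}n and Przebinda \cite{OP} proved that, if $g,\widehat g\in L^1(\R)$ and equality holds in \eqref{BH}, then $g(x)=Ce^{-\alpha x^2+\beta x}$ with $\alpha>0$ and $C,\beta\in\C$.

\begin{lemma}\label{entropy}
For every non-zero $c\in\ell^2$ we have
\begin{equation}\label{E-ineq}
\E(c)\leq\|c\|^2\big(b+\log\|c\|^2\big).
\end{equation}
If $\|c\|=1$, $c_1=0$ and $\E(c)=b$, then $|c_0|=1$.
\end{lemma}

\begin{proof}
{\it Step 1.} By homogeneity we may assume that $\|c\|=1$. The Fourier transform of $u_c(\theta,\cdot)$ is $u_c(\theta-\pi/2,\cdot)$. For almost every $\theta$ both functions are in $L^4(\R)$, so \eqref{BH} applies. Integrating it in $\theta$ gives \eqref{E-ineq}.

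\smallskip
\noindent{\it Step 2.} Assume that $\E(c)=b$. We claim that $\sum n^2|c_n|^2<\infty$. For small $\tau>0$ write
\[
u_c(\theta\pm\tau,x)=a\pm v,
\]
where $a$ and $v$ have coefficients $c_n\cos n\tau$ and $ic_n\sin n\tau$. Put
\[
\eta=\sum_{n\geq0}|c_n|^2\sin^2n\tau,\qquad M=|a+v|^2+|a-v|^2 .
\]
For $|t|\leq1$ we have $|a+tv|^2\leq M$. The second derivative of $t\mapsto\phi(a+tv)$ is locally integrable and at most $2|v|^2(3+\log|a+tv|^2)$. Therefore, with $\Lambda=e^{3-b}$,
\[
\frac{\phi(a+v)+\phi(a-v)}2-\phi(a)\leq|v|^2(3+\log M)\leq|v|^2(b-1+\Lambda M),
\]
where we used $\log(\Lambda M)\leq\Lambda M-1$. Now $\iint\phi(a\pm v)=b$, and $\iint\phi(a)\leq(1-\eta)b$ by \eqref{E-ineq}. Integrating, we find
\begin{equation}\label{lower}
\Lambda\iint|v|^2M\geq\eta .
\end{equation}
Suppose that $\sum n^2|c_n|^2=\infty$. Then $\eta/\tau^2\to\infty$ as $\tau\to0$, so the unit vectors $(\eta^{-1/2}c_n\sin n\tau)_{n\geq0}$ tend weakly to $0$. By \eqref{hermite-bounds}, the functions $|v|^2/\eta$ are bounded in $L^2$ and tend to $0$ in $L^1_{\rm loc}$. Hence they tend to $0$ weakly in $L^2$. On the other hand, $M\to2|u_c|^2$ strongly in $L^2$, because translation is continuous in $L^4$. This contradicts \eqref{lower} and proves the claim.

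\smallskip
\noindent{\it Step 3.} By Step 2 we have $xu_c(\theta,x)\in L^2(\d x)$, so $u_c(\theta,\cdot)\in L^1(\R)$ for every $\theta$. Equality holds in \eqref{BH} for almost every $\theta$, and for these $\theta$ we obtain
\[
u_c(\theta,x)=C(\theta)e^{-\alpha(\theta)x^2+\beta(\theta)x},\qquad\alpha(\theta)>0.
\]
By Mehler's formula, $(1-2\alpha(\theta))/(1+2\alpha(\theta))$ is a constant multiple of $e^{2i\theta}$. It is real for almost every $\theta$, so it vanishes and $\alpha=1/2$. The generating function of the Hermite polynomials now gives $c_n=c_0z^n/\sqrt{n!}$ for some $z\in\C$. If $c_1=0$, then $z=0$ and $|c_0|=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{laguerre-thm}]
{\it Step 1: a uniform local estimate.} We show that there is an absolute constant $\ep_0>0$ such that, for all large $m$ and small $\delta$,
\begin{equation}\label{local}
J_s(c)\leq I_s\Big(1-\frac{\delta\ep}{400}\Big)\qquad\text{if $c$ is centered and }\ep=\ep(c)\leq\ep_0 .
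\end{equation}
We may assume that $\ep>0$ and $\delta\leq1/2$. We use the Hardy--Stein identity \cite{Ste}: for $g$ in the Hardy space $H^{2s}(\D)$,
\begin{equation}\label{HS}
\int_\T|g(e^{i\theta})|^{2s}\frac{\d\theta}{2\pi}=|g(0)|^{2s}+s^2\int_\D|g|^{2s-2}|g'|^2\log\frac1{|\zeta|^2}\,\frac{\d A(\zeta)}{\pi}.
\end{equation}
Let
\[
v(\zeta,x)=\sum_{n\geq2}c_nw_n(x)\zeta^n,\qquad \d\nu=|\partial_\zeta v|^2\log\frac1{|\zeta|^2}\,\frac{\d A(\zeta)}{\pi}\,q(x)\,\d x .
\]
By Lemma \ref{quartic}(a), $v(\cdot,x)\in H^4(\D)$ for almost every $x$. Apply \eqref{HS} to $v(\cdot,x)$ with exponents $2$ and $4$ and integrate in $x$. This gives
\[
\int\d\nu=\ep,\qquad\int w_0\,\d\nu=\sum_{n\geq2}|c_n|^2\int w_0w_n^2\,\d\sigma,\qquad\int|v|^2\d\nu\leq\frac14I_2\ep^2 .
\]
For $n\geq3$, the Cauchy--Schwarz inequality and Lemma \ref{quartic}(c) give
\begin{equation}\label{Bn}
\Big(\int w_0w_n^2\,\d\sigma\Big)^2\leq\frac5{16}I_2 .
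\end{equation}
For $n=2$, Lemma \ref{limits} shows that the left hand side tends to
\[
\Big(\int_\R h_0h_2^2\,\d x\Big)^2=\frac1{6\sqrt\pi}<\frac5{16}K .
\]
So for large $m$, \eqref{Bn} holds for all $n\geq2$. It follows that
\[
\frac1\ep\int|c_0w_0+v|\,\d\nu\leq R:=\sqrt{I_2}\,\Big(\frac{\sqrt5}4+\frac{\sqrt\ep}2\Big).
\]
Now apply \eqref{HS} to $c_0w_0(x)+v(\cdot,x)$ with exponent $2s$. Since $2\delta\leq1$, Jensen's inequality for the probability measure $\nu/\ep$ yields
\begin{equation}\label{HS-bound}
J_s(c)=(1-\ep)^sI_s+s^2\int|c_0w_0+v|^{2\delta}\d\nu\leq(1-\ep)^sI_s+s^2\ep R^{2\delta}.
\end{equation}
Put $\eta=1/200$. By Lemma \ref{limits}, as $m\to\infty$, $\delta\to0$ and $\ep\to0$,
\[
R^2I_s^{-1/\delta}\longrightarrow\frac5{16}\sqrt{\frac e2}=0.3643\ldots<0.3660\ldots=e^{-1-\eta}.
\]
Hence we can fix $\ep_0\leq\eta/2$ such that $R^{2\delta}\leq e^{-\delta-\eta\delta}I_s$ whenever $\ep\leq\ep_0$, $m$ is large and $\delta$ is small. We insert this in \eqref{HS-bound} and use the elementary inequalities
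\[
s\leq e^\delta,\qquad(1-\ep)^s\leq(1-\ep)(1-\delta\ep)=1-s\ep+\delta\ep^2,\qquad s(1-e^{-\eta\delta})\geq\eta\delta .
\]
The result is
\[
J_s(c)/I_s\leq1-s\ep(1-e^{-\eta\delta})+\delta\ep^2\leq1-\delta\ep(\eta-\ep),
\]
which proves \eqref{local}.

\smallskip
\noindent{\it Step 2: a non-zero weak limit.} Since $\ep(c)\leq1$, it remains to find $\kappa>0$ such that $J_s(c)\leq I_s(1-\kappa\delta)$ whenever $\ep(c)\geq\ep_0$, $m$ is large and $\delta$ is small. Suppose that there is no such $\kappa$. Then there are $m_k\to\infty$, $\delta_k\to0^+$ and centered sequences $c^k$ with $\ep(c^k)\geq\ep_0$ and
\[
J_{1+\delta_k}(c^k)\geq I_{1+\delta_k}(1-\delta_k/k).
\]
From now on $w_n$, $\sigma$, $I_s$ and $J_s$ are taken with $m=m_k$. By Lemma \ref{limits},
\begin{equation}\label{near-max}
\liminf_{k\to\infty}\frac{J_{1+\delta_k}(c^k)-1}{\delta_k}\geq\liminf_{k\to\infty}\frac{\log J_{1+\delta_k}(c^k)}{\delta_k}\geq b .
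\end{equation}
Passing to a subsequence, $c^k$ converges weakly to some $c\in\ell^2$. By \eqref{centered},
\begin{equation}\label{limit-c}
c_1=0,\qquad|c_0|^2\leq1-\ep_0 .
\end{equation}
H\"older's inequality gives $J_{1+\delta_k}(c^k)\leq J_2(c^k)^{\delta_k}$. Together with \eqref{near-max} and Lemma \ref{quartic}(b), this shows that $e^b\leq K(\frac12+|c_0|^2)$. Thus $|c_0|^2\geq\sqrt{2/e}-\frac12>\frac13$, and the mass lost in the limit satisfies
\begin{equation}\label{mu}
\mu:=1-\|c\|^2=\lim_{k\to\infty}\|c^k-c\|^2<\frac23 .
\end{equation}

\smallskip
\noindent{\it Step 3: passing to the limit.} We split the integral in the manner of concentration-compactness \cite{Lio} to prove that
\begin{equation}\label{split}
b\leq\E(c)+\mu\log(K\mu),
\end{equation}
where $0\log0=0$. Put $\phi_k(z)=(|z|^{2+2\delta_k}-|z|^2)/\delta_k$, so that the first quotient in \eqref{near-max} equals $\int\phi_k(w_{c^k})\,\d\sigma$. Let $D_L=\{|x|\leq L\}$.

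On $D_L$ we have $q\to1$ uniformly, and $w_0$ is bounded below by a positive constant. By Lemma \ref{quartic}(c), for large $k$ and every $N$,
\[
\int_{D_L}\Big|\sum_{n\geq N}c^k_nw_ne^{in\theta}\Big|^2\d\sigma\leq C_L\tau_N .
\]
Each of the first $N$ terms converges uniformly on $D_L$, so $w_{c^k}\to u_c$ in $L^2(D_L)$. The sequence $w_{c^k}$ is bounded in $L^4(D_L)$ by Lemma \ref{quartic}(a). Moreover, $\phi_k\to\phi$ locally uniformly on $\C$, and $|\phi_k(z)|\leq C(1+|z|^3)$ when $\delta_k\leq1/4$. Vitali's convergence theorem gives
\begin{equation}\label{inside}
\int_{D_L}\phi_k(w_{c^k})\,\d\sigma\longrightarrow\iint_{D_L}\phi(u_c).
\end{equation}
The right hand side tends to $\E(c)$ as $L\to\infty$.

On the complement $D_L^c$ we have
\begin{equation}\label{outside}
\lim_{L\to\infty}\lim_{k\to\infty}\int_{D_L^c}|w_{c^k}|^2\d\sigma=\mu,\qquad
\limsup_{L\to\infty}\limsup_{k\to\infty}\int_{D_L^c}|w_{c^k}|^4\d\sigma\leq K\mu^2 .
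\end{equation}
The first relation follows from the convergence in $L^2(D_L)$. For the second, write $w_{c^k}=w_c+w_{c^k-c}$. Lemma \ref{quartic}(a) and \eqref{mu} give $\limsup_kJ_2(c^k-c)\leq K\mu^2$, so it suffices to check that $\int_{D_L^c}|w_c|^4\d\sigma\to0$ as $L\to\infty$, uniformly in $k$. By Lemma \ref{quartic}(a) it is enough to do this for finite sequences $c$. For those it follows from Lemma \ref{limits}, since $\int_{D_L^c}w_n^4\,\d\sigma\leq C_n^2e^{-L/2}$.

For any $\Lambda>0$, the inequality $t^{\delta}\leq1-\delta+\delta t$ at $t=\Lambda|z|^2$ gives
\[
\phi_k(z)\leq\Lambda^{1-\delta_k}|z|^4+\frac{(1-\delta_k)\Lambda^{-\delta_k}-1}{\delta_k}\,|z|^2 .
\]
The last coefficient tends to $-1-\log\Lambda$. Using this bound on $D_L^c$, together with \eqref{near-max}, \eqref{inside} and \eqref{outside}, we get
\[
b\leq\E(c)+\Lambda K\mu^2-(1+\log\Lambda)\mu .
\]
If $\mu=0$ this is \eqref{split}. If $\mu>0$ we choose $\Lambda=1/(K\mu)$.

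\smallskip
\noindent{\it Step 4: conclusion.} From \eqref{split} and \eqref{E-ineq} we obtain
\[
0\leq(1-\mu)\log(1-\mu)+\mu\log\big(\mu\sqrt{e/2}\,\big).
\]
Both terms on the right are negative when $0<\mu<2/3$, so $\mu=0$ by \eqref{mu}. Then $\|c\|=1$, and $\E(c)=b$ by \eqref{split} and \eqref{E-ineq}. Since $c_1=0$, Lemma \ref{entropy} gives $|c_0|=1$. This contradicts \eqref{limit-c} and completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{radial-thm}]
Choose $d_0\geq4$ with $d_0\geq2m_0$ and $2/d_0\leq\delta_0$, and take $m=d/2$ and $\delta=2/d$. For a radial $f$ with $\|f\|_{L^2}=1$, Lemma \ref{lens}, Theorem \ref{laguerre-thm}, \eqref{dist} and \eqref{const} give
\[
\|e^{it\Delta}f\|_{L^p}^p\leq S_d^p\Big(1-\frac{2\kappa}d\Dist(f,\G)^2\Big).
\]
Raise this to the power $2/p\in[1/2,1]$, and use that $(1-t)^{2/p}\leq1-t/2$ for $0\leq t\leq1$. Equality holds for $f\in\G$ by \eqref{const} and the invariance noted after it.
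\end{proof}

\subsection{The Spherical Harmonics Part}
We use Beckner's form \cite{Be2} of Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lie}. It states that, for $2\leq r<\infty$,
\begin{equation}\label{beckner}
\Big\|\sum_{\ell,j}a_{\ell,j}Y_{\ell,j}\Big\|^2_{L^r(\d\om)}\leq\sum_{\ell,j}\gamma_\ell|a_{\ell,j}|^2,\qquad\gamma_\ell=\frac{\big((d-1)(1-1/r)\big)_\ell}{\big((d-1)/r\big)_\ell}.
\end{equation}
Theorem \ref{laguerre-thm} imposes no relation between $m$ and $\delta$, so it applies to all angular modes at once. We will see that the decay of $A_{d/2+\ell}^2$ in $\ell$ compensates for the growth of $\gamma_\ell$.

\begin{proof}[\bf Proof of Theorems \ref{weighted-thm} and \ref{angular-thm}]
{\it Step 1.} In both theorems we have $0<\delta\leq2/d\leq\delta_0$ and
\begin{equation}\label{range}
1-\frac2r\leq\frac1{s(sd-1)} .
\end{equation}
Indeed, for $r=p$ this says that $\delta(sd-1)\leq1$, which holds for $\delta\leq1/d$. For $p=2+4/d$ it holds because $1-2/r\leq1/(d+4)$ and $s(sd-1)=(d+1)(d+2)/d\leq d+4$.

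\smallskip
\noindent{\it Step 2.} We claim that $\Gamma_\ell:=\gamma_\ell A^2_{d/2+\ell}/A^2_{d/2}$ is strictly decreasing in $\ell$. Put $m=d/2+\ell$ and $t=1/(2sm-1)$. Log-convexity of the Gamma function gives $\Gamma(sm+\delta)\leq(sm)^\delta\Gamma(sm)$. Hence, by \eqref{Am},
\[
\Big(\frac{A_{m+1}}{A_m}\Big)^{2s}=\frac{(sm-1)\,\Gamma(sm+\delta)}{(sm)^{s}\,\Gamma(sm)}\leq1-\frac1{sm}=\frac{1-t}{1+t}.
\]
On the other hand,
\[
\frac{\gamma_{\ell+1}}{\gamma_\ell}=\frac{1+a}{1-a},\qquad a=\frac{(d-1)(1-2/r)}{2m-1}.
\]
Since $2m\geq d$, we have $(2sm-1)/(2m-1)\leq(sd-1)/(d-1)$, and so \eqref{range} gives $a\leq t/s$. By the strict convexity of $\artanh$ on $[0,1)$,
\[
\log\frac{\Gamma_{\ell+1}}{\Gamma_\ell}\leq2\artanh\frac ts-\frac2s\artanh t<0 .
\]

\smallskip
\noindent{\it Step 3.} Expand $f$ as in Lemma \ref{lens} and write $W_{\ell,j}=W^{d/2+\ell}_{c^{\ell,j}}$. We apply \eqref{beckner} at each point $(\theta,y)$, then the triangle inequality in $L^s(\d\la)$, and then Theorem \ref{laguerre-thm}:
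\begin{align*}
\Big\|\sum_{\ell,j}e^{i\ell\theta/2}W_{\ell,j}Y_{\ell,j}\Big\|^2_{L^p(\d\la;L^r(\d\om))}
&\leq\Big\|\sum_{\ell,j}\gamma_\ell|W_{\ell,j}|^2\Big\|_{L^s(\d\la)}\\
&\leq\sum_{\ell,j}\gamma_\ell\|W_{\ell,j}\|^2_{L^p(\d\la)}\leq A_{d/2}^2\sum_{\ell,j}\Gamma_\ell\|c^{\ell,j}\|^2 .
\end{align*}
Let $f_\ell$ be the component of $f$ of angular degree $\ell$. By Lemma \ref{lens} and \eqref{const} we conclude that
\[
N_{p,r}(f)^2\leq S(p,d)^2\sum_{\ell\geq0}\Gamma_\ell\|f_\ell\|^2_{L^2}\leq S(p,d)^2\|f\|^2_{L^2}.
\]
Since $\Gamma_\ell<\Gamma_0=1$ for $\ell\geq1$, equality forces $f$ to be radial. Then Theorem \ref{laguerre-thm} and \eqref{dist} force $f\in\G$. Conversely, every $f\in\G$ gives equality.
\end{proof}

\section{Appendix}
Here we prove Lemma \ref{quartic} by diagonalizing the integrals of products of four Laguerre functions. For $m=1$ these integrals are the entries of the doubly stochastic matrices of \cite[Theorem 6]{Go}, whose spectral gap is studied in \cite{Go2} and \cite{GZ}. Gegenbauer polynomials are used in \cite{GZ} to diagonalize a related quadratic form. By density we may assume that $c$ is a finite sequence.

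\begin{proof}[\bf Proof of Lemma \ref{quartic}]
{\it Step 1.} Fix $N\geq0$. The functions $\p^m_n(y)\p^m_{N-n}(y')$, $0\leq n\leq N$, are orthonormal in $L^2(\d y\,\d y'/yy')$. Up to the factor $(yy')^{m/2}e^{-(y+y')/2}$, they span the space of orthogonal polynomials of degree $N$ for the weight $(yy')^{m-1}e^{-y-y'}$. In the variables
\[
Y=y+y',\qquad\xi=\frac{y-y'}{y+y'},
\]
this weight becomes a multiple of $Y^{2m-1}e^{-Y}(1-\xi^2)^{m-1}\d Y\d\xi$. Let $P_j$ be the orthonormal polynomials for the probability measure proportional to $(1-\xi^2)^{m-1}\d\xi$ on $(-1,1)$. The polynomial $L^{(2m+2j-1)}_{N-j}(Y)\,Y^jP_j(\xi)$ has degree $N$ in $(y,y')$, and these polynomials are orthogonal for different pairs $(N,j)$. Therefore
\[
E_{N,j}=C_m\,\p^{2m+2j}_{N-j}(Y)\,(1-\xi^2)^{m/2}P_j(\xi),\qquad0\leq j\leq N,
\]
is a second orthonormal basis of the same space, where $C_m$ depends only on $m$. Write
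\[
\sum_{n=0}^Nc_nc_{N-n}\p^m_n(y)\p^m_{N-n}(y')=\sum_{j=0}^N\beta_{N,j}E_{N,j},\qquad\sum_{N,j}|\beta_{N,j}|^2=\|c\|^4 .
\]
At $y=y'$ the left hand side is the $N$-th Fourier coefficient of $(W^m_c)^2$.

\smallskip
\noindent{\it Step 2.} For fixed $N$, the functions $\p^{2m+2j}_{N-j}$ are orthogonal in $L^2(\d Y/Y^2)$. Indeed, for $j<j'$ their inner product is a multiple of
\[
\int_0^\infty L^{(2m+2j-1)}_{N-j}(Y)\Big\{Y^{j'-j-1}L_{N-j'}^{(2m+2j'-1)}(Y)\Big\}Y^{2m+2j-1}e^{-Y}\d Y,
\]
and the polynomial in braces has degree $N-j-1$. Parseval's identity and \eqref{kato} now give
\[
\int|W^m_c|^4\d\la=2C_m^2\sum_{N,j}\frac{P_j(0)^2}{2m+2j-1}\,|\beta_{N,j}|^2 .
\]
Up to normalization, $P_j$ is the Gegenbauer polynomial $C_j^\alpha$ with $\alpha=m-1/2$. The squared norm of $C_j^\alpha$ for our probability measure is $\frac{\alpha}{\alpha+j}\frac{(2\alpha)_j}{j!}$. Its value at $0$ is $0$ for odd $j$ and $(-1)^i(\alpha)_i/i!$ for $j=2i$ (see \cite[Section 4.7]{Sz}). Dividing by the value at $c=(1,0,0,\dots)$, we find
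\begin{equation}\label{diag}
\frac{J_2(c)}{I_2}=\sum_{N\geq0}\ \sum_{0\leq2i\leq N}\frac{(1/2)_i\,(m-1/2)_i}{i!\,(m)_i}\,|\beta_{N,2i}|^2\leq\frac12\|c\|^4+\frac12\sum_{N\geq0}|\beta_{N,0}|^2 .
\end{equation}
This proves (a).

\smallskip
\noindent{\it Step 3.} The addition formula $L_N^{(2m-1)}(y+y')=\sum_nL_n^{(m-1)}(y)L_{N-n}^{(m-1)}(y')$ expresses $E_{N,0}$ in the first basis. It shows that $\sqrt{(2m)_N/N!}\ \beta_{N,0}$ is, up to sign, the $N$-th Taylor coefficient of $F_c^2$. For $a>1$ and $G(z)=\sum g_nz^n$ we have
\[
\sum_{n\geq0}\frac{n!}{(a)_n}|g_n|^2=\frac{a-1}\pi\int_\D|G(z)|^2(1-|z|^2)^{a-2}\d A(z).
\]
Apply this with $(G,a)=(F_c^2,2m)$ and with $(G,a)=(F_c,m)$. For $\|c\|=1$ we get
\[
\sum_{N\geq0}|\beta_{N,0}|^2=\frac{2m-1}\pi\int_\D|F_c|^4(1-|z|^2)^{2m-2}\d A\leq\frac{2m-1}{m-1}\big(1-\ep(c)\big).
\]
Together with \eqref{diag}, this proves (b).

\smallskip
\noindent{\it Step 4.} On the diagonal, the Hardy--Hille formula \cite[(5.1.15)]{Sz} reads, for $0\leq t<1$,
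\[
\sum_{n\geq0}\p_n^m(y)^2t^n=\frac{y^m}{(1-t)^m}\,e^{-y\frac{1+t}{1-t}}\sum_{k\geq0}\frac{1}{k!\,\Gamma(k+m)}\Big(\frac{y^2t}{(1-t)^2}\Big)^k .
\]
We multiply by $\p_0^m(y)^2/y^2$ and integrate term by term. Up to a factor depending only on $m$, the result is
\[
(1-t)^{m-1}\sum_{k\geq0}\frac{\Gamma(2k+2m-1)}{4^k\,k!\,\Gamma(k+m)}\,t^k .
\]
By the duplication formula, the last sum is a constant multiple of $(1-t)^{1/2-m}$. Comparing the values at $t=0$, we obtain
\[
\sum_{n\geq0}t^n\int w_0^2w_n^2\,\d\sigma=I_2\,(1-t)^{-1/2},
\]
which is (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be1} W. Beckner, Inequalities in Fourier analysis, Ann. of Math. 102 (1975), 159--182.

\bibitem{Be2} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, Ann. of Math. 138 (1993), 213--242.

\bibitem{BBCH} J. Bennett, N. Bez, A. Carbery and D. Hundertmark, Heat-flow monotonicity of Strichartz norms, Anal. PDE 2 (2009), 147--158.

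\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{Ca} E. Carneiro, A sharp inequality for the Strichartz norm, Int. Math. Res. Not. (2009), 3127--3145.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, Camb. J. Math. 13 (2025).

\bibitem{FS} G. B. Folland and A. Sitaram, The uncertainty principle: a mathematical survey, J. Fourier Anal. Appl. 3 (1997), 207--238.

\bibitem{Fo} D. Foschi, Maximizers for the Strichartz inequality, J. Eur. Math. Soc. 9 (2007), 739--774.

\bibitem{FLS} R. L. Frank, E. H. Lieb and J. Sabin, Maximizers for the Stein--Tomas inequality, Geom. Funct. Anal. 26 (2016), 1095--1134.

\bibitem{Go} F. Gon\c calves, Orthogonal polynomials and sharp estimates for the Schr\"odinger equation, Int. Math. Res. Not. (2019); arXiv:1702.08510.

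\bibitem{Go2} F. Gon\c calves, A sharpened Strichartz inequality for radial functions, J. Funct. Anal. 276 (2019); arXiv:1709.08100.

\bibitem{GN} F. Gon\c calves and G. Negro, Local maximizers of adjoint Fourier restriction estimates for the paraboloid, cone and sphere, Anal. PDE 15 (2022), 1097--1130.

\bibitem{GNO} F. Gon\c calves, G. Negro and D. Oliveira e Silva, Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation, arXiv:2609.11644.

\bibitem{GZ} F. Gon\c calves and D. Zagier, Strichartz estimates with broken symmetries, Rev. Mat. Iberoam. 38 (2022); arXiv:2011.02187.

\bibitem{HZ} D. Hundertmark and V. Zharnitsky, On sharp Strichartz inequalities in low dimensions, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{Lie} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

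\bibitem{Lio} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{OP} M. \"Ozayd{\i}n and T. Przebinda, An entropy-based uncertainty principle for a locally compact abelian group, J. Funct. Anal. 215 (2004), 241--252.

\bibitem{Sh} S. Shao, Maximizers for the Strichartz and the Sobolev--Strichartz inequalities for the Schr\"odinger equation, Electron. J. Differential Equations (2009), No. 3.

\bibitem{Si} B. Simon, Best constants in some operator smoothness estimates, J. Funct. Anal. 107 (1992), 66--71.

\bibitem{Ste} P. Stein, On a theorem of M. Riesz, J. London Math. Soc. 8 (1933), 242--247.

\bibitem{St} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, Duke Math. J. 44 (1977), 705--714.

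\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\end{thebibliography}

\end{document}
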